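\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Gluck twists and the top cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasprowski, Powell, and Ray proved that Gluck twists on concordant $2$-spheres in a compact $4$-manifold yield $s$-cobordant manifolds, and that Gluck twists on homotopic $2$-spheres yield simple homotopy equivalent manifolds. We give short proofs of both theorems, starting from the fact that a Gluck twist alters only the attaching map of one $4$-cell. The proofs use no blow-ups, Kirby calculus, or handle decompositions.
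\end{abstract}
\maketitle

\section{Introduction}

Write $N:=S^2\times D^2$, with $D^2\subseteq\mathbb{C}$, and fix a point $p\in S^2$. For $w\in S^1$ let $R(w)$ be the rotation of $S^2$ by the angle $\arg w$ about the axis through $p$. Define
\[
G\colon \partial N\to\partial N,\qquad (y,w)\mapsto (R(w)y,w).
\]
Let $S$ be a locally flat $2$-sphere with trivial normal bundle in the interior of a compact $4$-manifold $M$, and let $s\colon N\to M$ parametrise a closed tubular neighbourhood of $S=s(S^2\times\{0\})$. The \emph{Gluck twist}~\cite{Glu} of $M$ along $S$ is
\[
M_S:=\big(M\sm s(\Int N)\big)\cup_{s\circ G}N .
\]
It has the same boundary as $M$, and it is smooth when $M$ and $s$ are. Up to homeomorphism rel.\ boundary, or diffeomorphism in the smooth case, it is independent of $s$.

Kasprowski, Powell, and Ray~\cite{KPR} compared the twists along two spheres $S$ and $T$. We give new proofs of their two main theorems. The first concerns \emph{concordant} spheres, meaning that $S\times\{0\}$ and $T\times\{1\}$ are the ends of a properly embedded copy of $S^2\times[0,1]$ in $M\times[0,1]$.

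\begin{theorem}[{\cite[Theorem~1.1]{KPR}}]\label{thm:conc}
Work either in the smooth category or in the topological category with locally flat embeddings. Suppose that $S$ and $T$ are concordant $2$-spheres with trivial normal bundles in a compact $4$-manifold $M$. Then there is an $s$-cobordism rel.\ boundary between $M_S$ and $M_T$. In particular, they are homeomorphic whenever $\pi_1(M)$ is good.
\end{theorem}

Here `good' is meant in the sense of Freedman and Quinn~\cite{FQ}. The second theorem asks only for a homotopy between the spheres.

\begin{theorem}[{\cite[Theorem~1.2]{KPR}}]\label{thm:htpc}
Suppose that $S$ and $T$ are homotopic, locally flat $2$-spheres with trivial normal bundles in a compact $4$-manifold $M$. Then there is a simple homotopy equivalence $M_S\to M_T$ that is the identity on $\partial M$.
\end{theorem}

In~\cite{KPR} the two theorems have separate proofs. For Theorem~\ref{thm:conc}, the torsion is computed from a handle decomposition of the concordance exterior, which in the topological category requires Quinn's existence theorem for handle decompositions of $5$-manifolds. For Theorem~\ref{thm:htpc}, handle slides are used to construct a homeomorphism $M_S\#\CP^2\cong M\#\CP^2$ and to follow $\CP^1$ through it. The blow-downs along two homotopic spheres are then compared by attaching $3$-cells, after Stong~\cite{Sto}.

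We obtain both theorems from a single construction. The manifolds $M$ and $M_S$ arise from the same space $X_S$ by attaching a $4$-cell. Suppose that $X_S$ and $X_T$ include into some space $L$ by simple homotopy equivalences, and that the attaching maps for $M_S$ and $M_T$ become homotopic in $L$. Attaching $D^4\times[0,1]$ to $L$ along the homotopy gives a space into which both $M_S$ and $M_T$ include by simple homotopy equivalences. For Theorem~\ref{thm:conc} we take $L$ inside $M\times[0,1]$, and the result is the cobordism of~\cite{KPR}. For Theorem~\ref{thm:htpc} we take $L$ to be $M$ with a ball removed.

The ingredients have a long history. It is classical that regluing $N$ amounts to attaching a $2$-handle along a circle fixed by $G$, followed by a $4$-handle; see for example~\cite{GS,NS}. This is used in~\cite[Lemma~2.1]{KPR} to determine $\pi_1(M_S)$. Reattaching the top cell is a standard way to compare $4$-dimensional Poincar\'e complexes~\cite{HK}. For instance, Kim, Kojima, and Raymond~\cite{KKR} related $S^2\times\RP^2$ to a twisted bundle by adding a Hopf map to the attaching map; see also~\cite{HH}. Analogous computations for twisted gyrations appear in~\cite{CT,HT}. Our contribution is to use this point of view to prove the two theorems above.

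\subsection*{Conventions}
Manifolds are connected, and they may be nonorientable or have boundary. Homotopies between $S$ and $T$ are free, and either parametrisation of each sphere is allowed. We write $I:=[0,1]$, and we call an inclusion \emph{simple} if it is a simple homotopy equivalence.

\subsection*{Outline}
Section~\ref{sec:cell} describes the top cell and gives the lemma common to both proofs. Sections~\ref{sec:conc} and~\ref{sec:htpc} contain the proofs of Theorems~\ref{thm:conc} and~\ref{thm:htpc} respectively.

\section{The top cell}\label{sec:cell}

We first describe $M_S$ as a cell attachment. Let
\[
Y:=\partial N\cup(\{p\}\times D^2)\subseteq N,\qquad U:=N\sm Y=(S^2\sm\{p\})\times\Int D^2 .
\]
Let $q\colon D^2\to S^2$ collapse $\partial D^2$ to $p$. Then $q\times\Id\colon D^2\times D^2\to N$ is a characteristic map for the open $4$-cell $U$, so $N=Y\cup_\chi D^4$ for an attaching map $\chi\colon S^3\to Y$. In particular $Y$ is simply connected.

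Since $G$ fixes $\{p\}\times S^1$ pointwise, it extends by the identity on $\{p\}\times D^2$ to a homeomorphism $g\colon Y\to Y$. Put $X_S:=M\sm s(U)$. Then $M=X_S\cup_{s|_Y}N$ and $M_S=X_S\cup_{s\circ g}N$. In other words,
\begin{equation}\label{eq:cell}
M=X_S\cup_{s\circ\chi}D^4\qquad\text{and}\qquad M_S=X_S\cup_{\psi_S}D^4,\quad\text{where }\psi_S:=s\circ g\circ\chi .
\end{equation}

All spaces whose torsion we consider are built from compact manifolds by attaching finitely many cells, so they are compact absolute neighbourhood retracts (ANRs). Chapman~\cite{Cha} extended the Whitehead torsion $\tau$ from finite CW complexes~\cite{Coh} to compact ANRs. It is a homotopy invariant with the following standard properties, for compact connected ANRs.
\begin{enumerate}
\item[(T1)] For composable homotopy equivalences, $\tau(f\circ f')=\tau(f)+f_*\tau(f')$.
\item[(T2)] A surjection with contractible point inverses is a simple homotopy equivalence.
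\item[(T3)] (Sum theorem.) Suppose that $L$, $P$, and $K=L\cap P$ are compact ANRs, and that $K\subseteq L$ is a homotopy equivalence. Then $P\subseteq L\cup P$ is a homotopy equivalence, and its torsion is the image of $\tau(K\subseteq L)$ under $\Wh(\pi_1(L))\to\Wh(\pi_1(L\cup P))$.
\end{enumerate}
For topological manifolds this agrees with the torsion of~\cite[Essay~III, \S4]{KS77}, by (T2) applied to the projection of a normal disc bundle.

\begin{lemma}\label{lem:cell}
Let $K\subseteq L$ be compact connected ANRs, and let $F\colon S^3\times I\to L$ be a map whose restriction $F_0$ to $S^3\times\{0\}$ lands in $K$. Then $K\subseteq L$ is simple if and only if
\[
K\cup_{F_0}(D^4\times\{0\})\subseteq L\cup_F(D^4\times I)
\]
is simple. The same holds with $1$ in place of $0$.
\end{lemma}

\begin{proof}
Write $K':=K\cup_{F_0}D^4$ and $L':=L\cup_{F_0}D^4$. There is an elementary collapse of $L\cup_F(D^4\times I)$ onto $L'$, from the free face $D^4\times\{1\}$. By (T1) and (T2), it therefore suffices to compare $K\subseteq L$ with $K'\subseteq L'$.

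Attaching a $4$-cell does not affect the fundamental group. So if one of these two inclusions is a $\pi_1$-isomorphism then both are, and excision gives $H_*(L,K;\Z\pi)\cong H_*(L',K';\Z\pi)$, where $\pi$ is the common fundamental group. By Whitehead's theorem, one inclusion is a homotopy equivalence if and only if the other is. In that case (T3), with $P=K'$, shows that their torsions correspond under the isomorphism $\Wh(\pi_1(L))\cong\Wh(\pi_1(L'))$.
\end{proof}

\section{$s$-cobordism}\label{sec:conc}

We can now prove Theorem~\ref{thm:conc}, treating the two categories at once.

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $C\subseteq M\times I$ be a concordance from $S$ to $T$. It has a normal bundle extending those of its ends; in the topological category this is due to~\cite{KS75} and~\cite[Chapter~9]{FQ}. The bundle is trivial because $C$ deformation retracts to $S$. Hence there is a parametrised tubular neighbourhood $\kappa\colon N\times I\to M\times I$ of $C$ whose ends are parametrised tubular neighbourhoods $s$ and $t$ of $S$ and $T$.

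Remove $\kappa(\Int N\times I)$ and reglue $N\times I$ using $G\times\Id$. This gives a cobordism $W$ rel.\ boundary from $M_S$ to $M_T$, which is smooth if the data are. Put $L:=(M\times I)\sm\kappa(U\times I)$, so that $L$ meets the two ends of $M\times I$ in $X_S$ and $X_T$. As in~\eqref{eq:cell},
\[
M\times I=L\cup_{\kappa\circ(\chi\times\Id)}(D^4\times I)\qquad\text{and}\qquad W=L\cup_{\kappa\circ((g\circ\chi)\times\Id)}(D^4\times I).
\]
Since $M\times\{0\}\subseteq M\times I$ is simple, Lemma~\ref{lem:cell} applied to the first decomposition shows that $X_S\subseteq L$ is simple. Applied to the second decomposition, it then shows that $M_S\subseteq W$ is simple. The argument at the other end is the same, so $W$ is an $s$-cobordism.

Finally, $\pi_1(W)\cong\pi_1(L)\cong\pi_1(M)$. A compact $5$-dimensional $s$-cobordism rel.\ boundary with good fundamental group is homeomorphic to a product~\cite[Theorem~7.1A]{FQ}, which gives the last assertion.
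\end{proof}

\section{Simple homotopy equivalence}\label{sec:htpc}

For Theorem~\ref{thm:htpc} we need to see that $\psi_S$ is determined, in the punctured manifold, by the homotopy class of $S$. Define $\sigma\colon S^2\to Y$ by $\sigma(y)=(y,1)$. The next lemma takes place in the model $N$, so the $k$ and $\theta$ that it provides are the same for every sphere.

\begin{lemma}\label{lem:model}
There exist $k\in\Z$ and $\theta\in\pi_3(S^2)$ such that $g\circ\chi=k\chi+\sigma\circ\theta$ in $\pi_3(Y)$.
\end{lemma}

\begin{proof}
As a map into $N$, the map $\sigma$ is a homotopy equivalence. So we can choose $\theta$ such that $g\circ\chi-\sigma\circ\theta$ vanishes in $\pi_3(N)$. Since $Y$ is simply connected and $N=Y\cup_\chi D^4$, the kernel of $\pi_3(Y)\to\pi_3(N)$ is generated by $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:htpc}]
Since $S$ and $T$ are homotopic, we can choose their parametrised tubular neighbourhoods $s,t\colon N\to M$ to be homotopic maps. Let $c:=(q(0),0)$ be the centre of the cell $U$, and consider the path traced by $c$ during a homotopy from $s$ to $t$. Move $t$ by an isotopy of $M$, supported in the interior, that pushes $t(c)$ back along a path in this homotopy class. This does not change $M_T$ rel.\ boundary, and afterwards
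\[
s(c)=t(c)=:m\qquad\text{and}\qquad s\simeq t\ \text{ rel.\ }c .
\]
Complex conjugation in the $D^2$ factor of $N$ reverses orientation and is homotopic to the identity rel.\ $c$. Precomposing $t$ with it if necessary, we may also assume that $s$ and $t$ induce the same local orientation at $m$.

Choose a closed coordinate ball $B\subseteq s(U)\cap t(U)$ centred at $m$, and put
\[
L:=M\sm\Int B,\qquad V_S:=s(N)\sm\Int B,\qquad V_T:=t(N)\sm\Int B .
\]
The space $s(N)\sm\{m\}$ deformation retracts onto $s(Y)$, radially in the $4$-cell, and also onto $V_S$, radially in $B$. Thus $s(Y)\subseteq V_S$ is a homotopy equivalence of simply connected spaces, and it is simple because $\Wh(1)=0$. Since $L=V_S\cup X_S$ and $V_S\cap X_S=s(Y)$, property (T3) shows that $X_S\subseteq L$ is simple. Likewise $X_T\subseteq L$ is simple.

Next we show that $\psi_S$ and $\psi_T$ are homotopic in $L$. Fix a basepoint $b\in\partial B$. As $V_S$ and $V_T$ are simply connected and contain $b$, using basing paths inside them gives well-defined homomorphisms $s_\#,t_\#\colon\pi_i(Y)\to\pi_i(L,b)$ for $i=2,3$. These agree on $\chi$ and on $\sigma$, for the following reasons.
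\begin{enumerate}
\item[(a)] Shrink $s\circ\chi$ radially in the $4$-cell until it lies in $B\sm\{m\}$. This shows that $s_\#\chi$ is the class of $\partial B$, oriented by the local orientation that $s$ induces at $m$. The same holds for $t$, and the two local orientations agree.
\item[(b)] Attaching $B$ does not affect $\pi_2$, so a path in $B$ gives an isomorphism $\pi_2(L,b)\cong\pi_2(M,m)$. Since $s(N)$ and $t(N)$ are simply connected and contain $B$, this isomorphism takes $s_\#\sigma$ and $t_\#\sigma$ to the images of $\sigma$ under $s_*,t_*\colon\pi_2(N,c)\to\pi_2(M,m)$. These are equal because $s\simeq t$ rel.\ $c$.
\end{enumerate}
By Lemma~\ref{lem:model},
\[
s_\#(g\circ\chi)=k\,s_\#\chi+(s_\#\sigma)\circ\theta=k\,t_\#\chi+(t_\#\sigma)\circ\theta=t_\#(g\circ\chi).
\]
Hence there is a homotopy $F\colon S^3\times I\to L$ from $\psi_S$ to $\psi_T$.

Let $Z:=L\cup_F(D^4\times I)$. By~\eqref{eq:cell} and Lemma~\ref{lem:cell}, the inclusions of
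\[
M_S=X_S\cup_{\psi_S}(D^4\times\{0\})\qquad\text{and}\qquad M_T=X_T\cup_{\psi_T}(D^4\times\{1\})
\]
into $Z$ are both simple. An inclusion of compact ANRs is a cofibration, so there is a deformation retraction $r\colon Z\to M_T$. By (T1), the restriction $r|_{M_S}\colon M_S\to M_T$ is a simple homotopy equivalence. It is the identity on $\partial M$, which lies in $X_S\cap X_T$.
\end{proof}

\begin{remark}
The proof does not need the values of $k$ and $\theta$, but they are easy to find. The map $g$ acts trivially on $H_3(Y)\cong H_3(\partial N)\cong\Z$. This group is generated by $\chi$, while $\sigma\circ\theta$ is null-homologous, so $k=1$. The class $\theta$ is the projection of $g\circ\chi$ to $S^2$. Choose $q$ so that $q(wz)=R(w)q(z)$. Then this projection is $(z,w)\mapsto q(wz)$ on $D^2\times S^1$ and is constant on $S^1\times D^2$. The preimages of $q(0)$ and $q(1/2)$ link once, so $\theta=\pm\eta$, where $\eta$ is the Hopf map. Thus $M_S$ has the simple homotopy type of
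\[
(M\sm\Int B)\cup_{[\partial B]\pm[S]\circ\eta}D^4 .
\]
\end{remark}

\end{document}
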